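# A short proof of Mercat's theorem on stable bundles of slope between 1 and 2

Claude

*Autonomous unpublished manuscript*

## Introduction

In all that follows, $C$ is a smooth connected projective curve of genus $g\ge 2$ over an algebraically closed field of characteristic $0$. It is not assumed to be general.

Higher rank Brill–Noether theory asks how many sections a stable bundle on $C$ can have. Inside the moduli space $U_{n,d}$ of stable bundles of rank $n$ and degree $d$, one studies the loci
$$W^{k-1}_{n,d}=\{E\in U_{n,d}\mid h^0(E)\ge k\},\qquad k\ge 1,$$
whose expected dimension is
$$\rho(g,d,n,k-1)=n^2(g-1)+1-k\bigl(k-d+n(g-1)\bigr).$$

Teixidor i Bigas [Te] found components of this dimension in a large range when the curve is general. Brambila-Paz, Grzegorczyk and Newstead [B-G-N] settled the case $d\le n$ on every curve. In 1997 Mercat [Me] obtained the following result, of which we give a new proof.

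**Theorem (Mercat):** *Let $1<d/n<2$ and $k\ge1$. The locus $W^{k-1}_{n,d}$ is non-empty exactly when*
$$k\le n+\frac{d-n}{g}.$$
*If moreover $k\ge d-n(g-1)$, which is automatic for $g\geq 3$, each of its irreducible components has dimension $\rho(g,d,n,k-1)$.*

The proofs in [Me] are written for $g\ge3$. For $g=2$ the extra condition is necessary: if $k<d-n$, the locus is all of $U_{n,d}$ by Riemann–Roch, and its dimension is less than $\rho$.

Most of [Me] is devoted to existence, which is proved in three cases.

- When $g$ divides $d-n$, the bundles are duals of kernels of evaluation maps. Their stability is a theorem of Butler [B], which is proved again there.
- When $d<n+g$, they come from a count of extensions of torsion sheaves.
- Otherwise they are quotients of bundles of the first kind by trivial subbundles. This takes a long parameter count and an induction on the remainder of $d-n$ modulo $g$.

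Later, Mistretta [Mi] gave a more direct construction for $k=n+1$, and the loci were shown to be irreducible in [B-G-M-M-N]. We know of no earlier treatment of existence in the whole range that is simpler than Mercat's.

**Chapter 1** lists the standard facts we use. The only bound on sections among them is Clifford's theorem.

**Chapter 2** proves in a few lines that the kernel of the evaluation map of a semistable bundle of slope $<2$ has all its slopes $<-2g$. The bound on $k$ and the dimension statement follow at once. This lemma is a variant of [Me, Chap. 2, Lemme C-2], and the two multiplication maps to which we apply it are Mercat's. He deduces the lemma from the bound on $k$, which he obtains from a theorem of Paranjape and Ramanan [P-R]. We prove the lemma first, by a device of Butler (see [B] and [Mi, §2]).

**Chapter 3** contains the new argument for existence. We consider subsheaves $E^*\subset\mathcal O^k$ and bound the dimension of the non-stable ones by two tangent spaces of Quot schemes. The bound of Chapter 2, applied to a destabilizing subbundle and to its quotient, shows that they cannot fill the family. One inequality covers all $(n,d)$. There is no induction, and neither Butler's theorem nor that of Paranjape and Ramanan is needed.

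The presentation of $E^*$ as a kernel is the dual span construction, used in [B], [Me] and [B-G-M-M-N]. Proving existence by counting non-stable bundles is also the strategy of [B-G-N], [Me] and [Mi]. The number whose sign we determine is the invariant $C_{12}$ of [B-G-M-N]. It is estimated for a different decomposition, in order to prove irreducibility, in [B-G-M-M-N, Lemma 4.3].

## Chapter 1: The setting

### A- Notation

We write $K$ for the canonical bundle, $n_E$ and $d_E$ for the rank and degree of a bundle $E$, and $\mu(E)=d_E/n_E$ for its slope.

Let $\mu_{\max}(E)$ be the largest slope of a non-zero subsheaf of $E$, with $\mu_{\max}(0)=-\infty$. Let $\mu_{\min}(E)$ be the smallest slope of a non-zero quotient bundle. A subsheaf or quotient attaining the respective value is semistable, and $\operatorname{Hom}(G,E)=0$ whenever $\mu_{\min}(G)>\mu_{\max}(E)$.

For a coherent sheaf $F$, possibly with torsion, put $F^*=\mathcal Hom(F,\mathcal O)$. For every bundle $G$, Serre duality gives
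$$h^1(G\otimes F)=\dim\operatorname{Hom}(G,F^*\otimes K).\tag{1}$$

For a subspace $V\subset H^0(E)$, put
$$N(E,V)=\ker(V\otimes\mathcal O\to E).$$

### B- The known results that we use

**B-1 Clifford's theorem:** *A semistable bundle $G$ with $0\le\mu(G)\le 2g$ satisfies $h^0(G)\le n_G+d_G/2$.*

For $\mu(G)\le 2g-2$ this is [B-G-N, Theorem 2.1]. For $2g-2<\mu(G)\le2g$ we have $h^1(G)=0$, so $h^0(G)=n_G+d_G-gn_G\le n_G+d_G/2$.

**B-2 Local structure of the loci** ([B-G-N, §§1.1, 1.3]): *Let $k\ge\max\{1,d-n(g-1)\}$. Every component of the determinantal locus $W^{k-1}_{n,d}$ has dimension at least $\rho(g,d,n,k-1)$. The locus is smooth of this dimension at $E$ if $h^0(E)=k$ and the Petri map*
$$H^0(E)\otimes H^0(E^*\otimes K)\to H^0(E\otimes E^*\otimes K)$$
*is injective.*

**B-3 Dimension of Quot schemes** ([H-L, Proposition 2.2.8]): *Let $0\to S\to H\to F\to0$ be an exact sequence of coherent sheaves on $C$, with $S$ locally free. Then*
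$$\chi(S^*\otimes F)\le\dim_{[F]}\operatorname{Quot}(H)\le h^0(S^*\otimes F).$$

**B-4 Semistable bundles** (see [LP]): *Semistable bundles exist in every rank and degree, and being a semistable bundle is an open condition in flat families. A semistable bundle of rank $l$ and slope $>2g-1$ has $h^1=0$ and is globally generated. It is therefore generated by $l+1$ general sections.*

## Chapter 2: The line $\Delta$ and the Petri map

Following [Me], let $\Delta$ be the line $\lambda=1+(\mu-1)/g$ in the plane with coordinates $\mu=d/n$ and $\lambda=k/n$. Part A shows that the loci are empty above $\Delta$, and part B computes their dimension.

### A- Non-existence above $\Delta$

**A-1 Theorem:** *A semistable bundle $E$ with $0<\mu(E)<2$ satisfies $h^0(E)\le n_E+(d_E-n_E)/g$.*

In Chapter 3 we must apply this bound to a destabilizing subbundle, whose slope may exceed $2$. We therefore prove it under a hypothesis that passes to subbundles. For $V\subset H^0(E)$, call the pair $(E,V)$ *good* if
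$$\mu_{\max}\bigl(N(E,V)\bigr)<-2g.$$

**A-2 Proposition:** *Let $(E,V)$ be a good pair.*

*(i) For every subbundle $A\subset E$, the pair $(A,V\cap H^0(A))$ is good.*

*(ii) If $G$ is a bundle with $\mu_{\min}(G)\ge0$, then $\operatorname{Hom}(G,N(E,V)\otimes K)=0$. Equivalently, the multiplication map*
$$V\otimes H^0(G^*\otimes K)\to H^0(E\otimes G^*\otimes K)$$
*is injective.*

*(iii) If $h^0(E^*)=0$, then $\dim V\le n_E+(d_E-n_E)/g$.*

**A-3 Lemma:** *If $E$ is semistable and $\mu(E)<2$, then every pair $(E,V)$ is good.*

Theorem A-1 follows from (iii) and the lemma, because a semistable bundle of positive slope has $h^0(E^*)=0$.

*Proof of the proposition:* Part (i) holds because $N(A,V\cap H^0(A))\subset N(E,V)$.

The vanishing in (ii) holds because $\mu_{\max}(N(E,V)\otimes K)<-2$. Tensoring $0\to N(E,V)\to V\otimes\mathcal O\to E$ with $G^*\otimes K$ and taking sections identifies this Hom space with the kernel of the multiplication map.

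For (iii), take $G=\mathcal O$ in (ii). Since $h^1(E\otimes K)=h^0(E^*)=0$, we get
$$g\dim V\le h^0(E\otimes K)=d_E+n_E(g-1).\qquad\diamondsuit$$

*Proof of the lemma:* We may assume that $N=N(E,V)$ is non-zero. Choose a subbundle $S\subset N$ of maximal slope, and let $r$ be its rank and $-t$ its slope. Then $S$ is semistable, and $t\ge0$ because $S\subset V\otimes\mathcal O$. Suppose that $t\le2g$.

The inclusion $S\to V\otimes\mathcal O$ is a tensor in $V\otimes H^0(S^*)$. It therefore factors through $W\otimes\mathcal O$ for a non-zero subspace $W\subset V$ with $\dim W\le h^0(S^*)$. Clifford's theorem gives
$$\dim W\le r+tr/2.$$

Let $N'$ and $I$ be the kernel and image of $W\otimes\mathcal O\to E$. Then $I\ne0$ and $S\subset N'\subset N$, so $n_{N'}\ge r$ and $\mu(N')\le-t$. Hence
$$d_I=-d_{N'}\ \ge\ tr\ \ge\ 2(\dim W-r)\ \ge\ 2n_I.$$
This is impossible for a subsheaf of a semistable bundle of slope $<2$. $\diamondsuit$

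### B- Dimension of $W^{k-1}_{n,d}$

**B-1 Theorem:** *If $0<d/n<2$ and $k\ge\max\{1,d-n(g-1)\}$, every component of $W^{k-1}_{n,d}$ has dimension $\rho(g,d,n,k-1)$.*

*Proof:* Let $Z$ be a component. Choose $E\in Z$ with $j=h^0(E)$ minimal, so that $j\ge k$ and $Z\subset W^{j-1}_{n,d}$. By Lemma A-3 and Proposition A-2(ii) with $G=E$, the Petri map of $E$ is injective. So B-2 of Chapter 1 gives
$$\rho(g,d,n,k-1)\le\dim Z\le\rho(g,d,n,j-1).$$
The function $x\mapsto x(x-d+n(g-1))$ is increasing for $x\ge k$, so the right side is at most the left side. $\diamondsuit$

## Chapter 3: Existence of stable bundles

Fix $n<d<2n$, and put
$$l=\Bigl\lfloor\frac{d-n}{g}\Bigr\rfloor,\qquad k=n+l.$$
This is the largest number of sections allowed by Chapter 2. Since the loci are nested, it is the only value that we need to reach. Part A constructs a family of bundles with $k$ sections, and part B shows that some of them are stable.

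### A- A family of bundles with $k$ sections

**A-1 Theorem:** *There is a stable bundle of rank $n$ and degree $d$ with $k$ independent sections.*

Let $V$ be a vector space of dimension $k$. A quotient $F$ of $V^*\otimes\mathcal O$ of rank $l$ and degree $d$ defines a bundle $E$ of rank $n$ and degree $d$ by the sequence
$$0\to E^*\to V^*\otimes\mathcal O\to F\to0.\tag{2}$$
In the Quot scheme of these quotients, let $Q$ be the open subset where $h^0(E^*)=0$ and, if $l>0$, the sheaf $F$ is a semistable bundle. For $l=0$, the sheaf $F$ is torsion.

**A-2 Lemma:** *The scheme $Q$ is non-empty. At each of its points, $V$ is a subspace of $H^0(E)$ which generates $E$ generically, $N(E,V)=F^*$, and the pair $(E,V)$ is good.*

*Proof:* If $l>0$, then $gl\le d-n<d/2$, so $d/l>2g$. In this case let $F$ be any semistable bundle of rank $l$ and degree $d$. If $l=0$, let $F=\mathcal O_D$ for an effective divisor $D$ of degree $d$.

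In both cases $F$ is generated by $l+1$ sections (Chapter 1, B-4), and
$$h^0(F)=d-l(g-1)\ge k\ge l+1.$$
So there is an injection $V^*\to H^0(F)$ whose image generates $F$. Its injectivity means that $h^0(E^*)=0$, and we have a point of $Q$.

At any point of $Q$, dualizing (2) gives an exact sequence $0\to F^*\to V\otimes\mathcal O\to E$ whose last map is generically surjective. The bundle $F^*$ is either zero or semistable of slope $-d/l<-2g$. In particular $h^0(F^*)=0$, so $V$ injects into $H^0(E)$, and the pair is good. $\diamondsuit$

By B-3 of Chapter 1,
$$\dim Q\ge q,\qquad\text{where }q=\chi(E\otimes F)=kd-nl(g-1).$$

### B- The non-stable members of the family

Let $Q'$ parametrize the subsheaves $B^*\subset V^*\otimes\mathcal O$ with $0<n_B<n$ and $1\le\mu(B)<2$. It is a finite union of Quot schemes. Consider the closed subset
$$Y=\{(B^*,E^*)\in Q'\times Q\mid B^*\subset E^*\}.$$

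**B-1 Proposition:** *Every point of $Q$ at which $E$ is not stable is the image of a point $y\in Y$ with $\dim_yY<q$.*

*Proof:* Since $E$ is not stable, there is an exact sequence of non-zero bundles
$$0\to A\to E\to B\to0\qquad\text{with }\mu(B)=\mu_{\min}(E).$$
The bundle $B$ is semistable, and $\mu(B)\le\mu(E)\le\mu(A)$. Put
$$\mu(A)=1+a,\qquad\mu(B)=1+b,\qquad V_A=V\cap H^0(A),\qquad k_A=\dim V_A.$$
Then $a\ge b$, $a>0$ and $b<1$.

**Sections of $A$ and $B$.** We have $h^0(B^*)\le h^0(E^*)=0$, and $B$ is generically generated by its sections. By Lemma A-3 and Proposition A-2(iii) of Chapter 2,
$$n_B\le h^0(B)\le n_B(1+b/g).$$
Thus $b\ge0$, so $y=(B^*,E^*)$ is a point of $Y$. Since $\chi(B)=n_B(b+2-g)$, we also get
$$h^1(B)\le n_B(g-1)(1-b/g).\tag{3}$$

Let $A/A'$ be a non-zero quotient bundle of $A$. Then $E/A'$ is an extension of $B$ by $A/A'$ and has slope at least $\mu(B)$, so $\mu(A/A')\ge\mu(B)$. Hence $\mu_{\min}(A)\ge1$, and in particular $h^0(A^*)=0$. Parts (i) and (iii) of the same proposition, applied to the good pair $(E,V)$ and then to $(A,V_A)$, give
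$$k_A\le n_A(1+a/g).\tag{4}$$

**Dimension of $Y$ at $y$.** Let $T=(V^*\otimes\mathcal O)/B^*$. Since $E^*/B^*=A^*$, sequence (2) yields
$$0\to A^*\to T\to F\to0.\tag{5}$$
The fibre of $Y\to Q'$ through $y$ is an open subset of a Quot scheme of $T$, in which $y$ is the point (5). Applying B-3 of Chapter 1 to the base and to the fibre, we obtain
$$\dim_yY\le h^0(B\otimes T)+h^0(A\otimes F).$$

We compute the two corresponding $h^1$ by (1) and Proposition A-2(ii) of Chapter 2. First, $F^*=N(E,V)$ and $\mu_{\min}(A)\ge0$, so
$$h^1(A\otimes F)=0.$$
Next, choose a complement $V_B$ of $V_A$ in $V$. It injects into $H^0(B)$, and
$$T^*=\ker(V\otimes\mathcal O\to B)=(V_A\otimes\mathcal O)\oplus N(B,V_B).$$
The pair $(B,V_B)$ is good by Lemma A-3 of Chapter 2, and $\mu_{\min}(B)\ge0$. So only the first summand contributes to $\operatorname{Hom}(B,T^*\otimes K)$, and
$$h^1(B\otimes T)=k_A\,h^1(B).$$
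Finally, (5) gives $\chi(B\otimes T)+\chi(A\otimes F)=\chi(A^*\otimes B)+\chi(E\otimes F)$. Altogether,
$$\dim_yY-q\ \le\ \chi(A^*\otimes B)+k_A\,h^1(B).\tag{6}$$

**The inequality.** By Riemann–Roch, $\chi(A^*\otimes B)=-n_An_B(g-1+a-b)$. Substituting (3) and (4) in (6), we find
$$
\begin{aligned}
\frac{\dim_yY-q}{n_An_B}&\le-(g-1+a-b)+(g-1)\Bigl(1+\frac ag\Bigr)\Bigl(1-\frac bg\Bigr)\\
&=-\frac{a-b}{g}-\frac{(g-1)\,ab}{g^2}.
\end{aligned}
$$
Both terms are $\le0$ because $a\ge b\ge0$. If $a>b$, the first is negative. If $a=b$, the second is negative, because $a>0$ and $g\ge2$. $\diamondsuit$

*Proof of Theorem A-1:* Let $Y_0$ be the union of the irreducible components of $Y$ of dimension $<q$. They are finite in number. By Proposition B-1, every non-stable point of $Q$ lies in the image of $Y_0$. Since $Q$ is non-empty of dimension at least $q$, some point of $Q$ lies outside this image. The corresponding bundle $E$ is stable, and $h^0(E)\ge k$ by Lemma A-2. $\diamondsuit$

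Together with Theorems A-1 and B-1 of Chapter 2, this proves the theorem of the Introduction.
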